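\documentclass[letterpaper,11pt]{amsart}

\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}

\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\def\Z{{\mathbf Z}}
\def\C{{\mathbf C}}
\def\A{{\mathbf A}}
\def\Ga{{\mathbf G}_a}
\def\Gm{{\mathbf G}_m}
\def\cO{\mathcal{O}}
\def\fm{\mathfrak{m}}

\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\CH}{CH}

\begin{document}

\title[Regular functions without critical points]{Regular functions without critical points on affine varieties with a group action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that if a connected linear algebraic group acts nontrivially on a smooth complex affine variety, then the variety carries a regular function with no critical points. For such varieties, in every dimension, this solves the problem of Forstneri\v{c} and Ohsawa on noncritical functions of finite order, and it does so with polynomial growth. When the additive group acts and the dimension is at least two, we can also prescribe the function to any order along a closed subset of codimension at least two, with no critical points elsewhere. It follows that every isolated singularity is the only critical point of some polynomial,and that every closed subset of codimension at least two in affine space is the critical locus of a polynomial.
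\end{abstract}

\maketitle

\section{Introduction}

For a holomorphic function $f$ on a complex manifold, we write $\Crit(f)$ for the zero set of $df$, and we call $f$ \emph{noncritical} when this set is empty. Gunning and Narasimhan \cite{GN} constructed noncritical functions on all open Riemann surfaces. Forstneri\v{c} did the same on all Stein manifolds, and showed that one can even prescribe a discrete critical set, together with the jets of the function along a closed analytic subset (see \cite[Theorem~I, Theorem~2.1, and Corollary~2.2]{For}).

On a smooth affine variety $X\subseteq\C^N$, one can ask how slowly a noncritical function may grow. Forstneri\v{c}'s functions come from an infinite sequence of approximations, which gives no bound. Forstneri\v{c} and Ohsawa \cite{FO} proved that a punctured compact Riemann surface has a noncritical function of \emph{finite order}, meaning that $\log|f(z)|\leq C(1+|z|)^{\rho}$ for some constants $C$ and $\rho$, and they posed the problem of finding such functions on affine varieties of higher dimension. For curves, transcendental functions cannot be avoided: on a once-punctured curve of positive genus, every regular function has a critical point.

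We solve this problem for all varieties that have a positive-dimensional algebraic group of symmetries. In this case, regular functions turn out to be enough.

\begin{thm}\label{thm_main}
If a connected linear algebraic group acts nontrivially on a smooth, affine, complex algebraic variety $X$, then there is $f\in\cO(X)$ with no critical points.
\end{thm}

No assumption is made on the fixed points or on the quotient, and the orbits may have dimension at most one. We do not settle the finite order problem for varieties with no such action. For regular functions, the hypothesis cannot be dropped in any dimension (see Example~\ref{eg1}). Nor can one ask for two functions with everywhere independent differentials in any dimension $n\geq 2$ (see Example~\ref{eg2}), although a Stein manifold of dimension $n$ always has $\lfloor (n+1)/2\rfloor$ such holomorphic functions by \cite[Theorem~I]{For}.

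For actions of the additive group $\Ga$, we obtain more: an algebraic counterpart of Forstneri\v{c}'s interpolation theorem.

\begin{thm}\label{thm_interp}
Let $X$ be a smooth, affine, complex algebraic variety of dimension at least $2$, with a nontrivial $\Ga$-action. Let $Z\subseteq X$ be a closed subset, with ideal $I_Z$, such that $\Ga\cdot Z$ is not dense in $X$. For every $g\in\cO(X)$ and every $r\geq 2$, there is $f\in\cO(X)$ such that
\begin{enumerate}
\item[i)] $f-g\in I_Z^r$, and
\item[ii)] $\Crit(f)=\Crit(g)\cap Z$.
\end{enumerate}
\end{thm}

The condition on $Z$ holds whenever $Z$ has codimension at least $2$, and in particular when $Z$ is empty. We record two consequences for polynomials, for which we know of no earlier reference.

\begin{cor}\label{cor_isolated}
Let $p_1,\ldots,p_m$ be distinct points of $\C^n$, with $n\geq 2$. For each $i$, let $g_i$ be a holomorphic germ with an isolated critical point at $p_i$. There is a polynomial $f\in\C[x_1,\ldots,x_n]$ with
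$$\Crit(f)=\{p_1,\ldots,p_m\},$$
whose germ at each $p_i$ is obtained from $g_i$ by a holomorphic change of coordinates.
\end{cor}

Finite determinacy realizes any isolated singularity by a polynomial, but says nothing about the other critical points of that polynomial. The content of the corollary is that these can be removed from all the fibers at once.

\begin{cor}\label{cor_sets}
For every closed algebraic subset $Z\subseteq\C^n$ of codimension at least $2$, there is $f\in\C[x_1,\ldots,x_n]$ such that
$$Z=\left\{\frac{\partial f}{\partial x_1}=\cdots=\frac{\partial f}{\partial x_n}=0\right\}.$$
\end{cor}

Storch \cite{Storch} and Eisenbud and Evans \cite{EE} proved that $n$ equations suffice to define any algebraic subset of $\C^n$. In codimension at least $2$, the corollary lets us take these equations to be the components of a gradient.

Our strategy follows the first step of \cite[Section~3]{For}. There, one starts with a general polynomial and composes it with a Fatou--Bieberbach map whose image misses its finitely many critical points. We use instead a birational map that rescales the orbits of a one-dimensional group. Such maps are familiar as affine modifications \cite{KZ}, and polynomial maps of a similar kind were used by Winkelmann \cite{Win} to avoid subsets of codimension $2$. The difficulty is that our map contracts a hypersurface, and this may create new critical points. We prevent it by making the pullback agree with a noncritical function modulo the \emph{square} of the equation of that hypersurface. The simplest instance of this mechanism is Broughton's noncritical polynomial $x+x^2y$ (see \cite{Bro}).

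Section~\ref{sec_removal} contains the lemma that removes critical points. We apply it to the additive group in Section~\ref{sec_additive}, proving Theorem~\ref{thm_interp} and its corollaries. In Section~\ref{sec_mult} we treat the multiplicative group and finish the proof of Theorem~\ref{thm_main}. The two examples mentioned above are in Section~\ref{sec_examples}.

\section{Removing finitely many critical points}\label{sec_removal}

From now on, $X$ is a smooth, irreducible, affine complex variety of dimension $n$, and $A=\cO(X)$. All topological terms refer to the Zariski topology. For $a\in A$, we put $X_a=\{a\neq 0\}$.

We first recall the form of Bertini's theorem that we need. We say that a finite-dimensional subspace $W\subseteq A$ \emph{generates the differentials} on an open subset $U$ if $\{dw(x)\mid w\in W\}=T_x^*X$ for every $x\in U$.

\begin{rmk}\label{rmk_generate}
Suppose that $u_1,\ldots,u_N$ generate the $\C$-algebra $A$ and that $h_1,\ldots,h_k\in A$. Then the span of all the $h_i$ and $h_iu_j$ generates the differentials on $\bigcup_iX_{h_i}$, since
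$$d(h_iu_j)(x)-u_j(x)\,dh_i(x)=h_i(x)\,du_j(x).$$
\end{rmk}

\begin{lem}\label{lem_bertini}
Let $G\in A$, let $D\subsetneq X$ be closed, and suppose that $W$ generates the differentials on $U$. For general $w\in W$, the set $\Crit(G+w)\cap U$ is finite and disjoint from $D$.
\end{lem}

\begin{proof}
Consider
$$\Gamma=\{(x,w)\in U\times W\mid d(G+w)(x)=0\}.$$
Its fiber over each point of $U$ is an affine subspace of $W$ of codimension $n$. Hence $\dim\Gamma\leq\dim W$, and the part of $\Gamma$ lying over $D$ has dimension less than $\dim W$. Projecting to $W$ gives both assertions.
\end{proof}

An action of $\Gm$ on an affine variety is the same as a $\Z$-grading of its coordinate ring. We say that $u$ has \emph{weight} $j$ if $u(t\cdot x)=t^ju(x)$ for all $t$ and $x$. In the next lemma the group only acts on an open subset of $X$, which is what allows us to use it for both $\Ga$ and $\Gm$.

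\begin{lem}\label{lem_removal}
Let $a\in A$ be nonzero, and suppose that $\Gm$ acts on $X_a$, leaving $a$ invariant. Let $F\in A$ satisfy the following conditions:
\begin{enumerate}
\item[i)] Only nonnegative weights occur in $F$, that is, $F=F_0+F_1+\cdots+F_d$ with $F_j\in A_a$ of weight $j$.
\item[ii)] $F_0$ has no critical points on $X_a$.
\item[iii)] The set $\Sigma=\Crit(F)\cap X_a$ is finite.
\end{enumerate}
Then for every $r\geq 2$, there is $f\in A$ such that
$$f-F\in a^rA\quad\text{and}\quad\Crit(f)=\Crit(F)\cap\{a=0\}.$$
\end{lem}

\begin{proof}
Choose $M\geq r$ such that $a^{M-r}F_j\in A$ for all $j$, and put
$$\delta=\prod_{p\in\Sigma}\left(1-\frac{a^M}{a(p)^M}\right).$$
This function is invariant on $X_a$, vanishes on $\Sigma$, and satisfies $\delta-1\in a^MA$. We define
\begin{equation}\label{eq_f}
f=\sum_{j=0}^d\delta^{2j}F_j=F+\sum_{j=1}^d(\delta^{2j}-1)F_j.
\end{equation}
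By the choice of $M$, each $(\delta^{2j}-1)F_j$ lies in $a^rA$. Thus $f\in A$ and $f-F\in a^rA$. As $r\geq 2$, the differentials of $f$ and $F$ agree at every point of $\{a=0\}$. It remains to show that $df(x)\neq 0$ for $x\in X_a$.

Suppose first that $\delta(x)=0$. Since $f-F_0\in\delta^2A_a$, we have $df(x)=dF_0(x)$, which is nonzero by ii).

The other points of $X_a$ form the invariant open subset $V=X_{a\delta}$. Since $\delta$ is invariant, the map
$$\varphi\colon V\to V,\qquad\varphi(x)=\delta(x)^2\cdot x,$$
is an automorphism, with inverse $x\mapsto\delta(x)^{-2}\cdot x$. By (\ref{eq_f}), we have $f\vert_V=F\circ\varphi$. Since $V\cap\Sigma=\emptyset$, the function $F$ has no critical points on $V$, and therefore neither does $f$.
\end{proof}

\section{Actions of the additive group}\label{sec_additive}

We use the following standard facts, for which we refer to \cite[Chapter~1]{Fre}. Nontrivial $\Ga$-actions on $X$ correspond to nonzero locally nilpotent derivations $\partial$ of $A$, and the ring of invariants is $R=\ker\partial$. There is $s\in A$ such that $c=\partial s$ is a nonzero element of $R$, and then $A_c=R_c[s]$ is a polynomial ring in $s$ over $R_c$.

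We also note that every proper closed invariant subset of $X$ is contained in the zero set of a nonzero invariant. Indeed, its ideal is nonzero and stable under $\partial$. If $u\neq 0$ lies in this ideal, we may take the last nonzero term of the sequence $u,\partial u,\partial^2u,\ldots$.

\begin{proof}[Proof of Theorem~\ref{thm_interp}]
Let $s$ and $c$ be as above. Since $n\geq 2$, there is a nonconstant $\ell\in R$. Both $\Crit(\ell)$ and the closure of $\Ga\cdot Z$ are proper closed invariant subsets, so some nonzero $c'\in R$ vanishes on their union. We put
$$a=cc',\qquad y=as-1,\qquad H=\{y=0\}\subseteq X.$$
The point of this choice of $y$ is that $H$ is closed in $X$ and yet contained in $X_a$.

We have $A_a=R_a[y]$. This identifies $X_a$ with $H\times\A^1$, in such a way that $a$ and $\ell$ are pulled back from $H$. In particular, $H$ is smooth. Since $\ell$ has no critical points on $X_a$, the function $\ell\vert_H$ has none on $H$. We let $\Gm$ act on $X_a$ by scaling the second factor, so that $R_a$ has weight $0$ and $y$ has weight $1$.

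As $a\in I_Z$, we have $yA+I_Z^r=A$. By the Chinese Remainder theorem, there is $G\in A$ such that
$$G\equiv g\pmod{I_Z^r}\quad\text{and}\quad G\equiv\ell\pmod{yA}.$$
Applying Remark~\ref{rmk_generate} to generators of the ideal $yI_Z^r$, we get a subspace $W\subseteq yI_Z^r$ that generates the differentials on $U=X\smallsetminus(Z\cup H)$. Let $F=G+w$, with $w\in W$ general. It satisfies the same two congruences as $G$, and by Lemma~\ref{lem_bertini} the set $\Crit(F)\cap U$ is finite and disjoint from $\{a=0\}$. Since $F\vert_H=\ell\vert_H$, there are no critical points of $F$ on $H$. It follows that
$$\Crit(F)\cap X_a\ \text{ is finite}\quad\text{and}\quad\Crit(F)\cap\{a=0\}=\Crit(F)\cap Z=\Crit(g)\cap Z,$$
where the last equality holds because $F-g\in I_Z^2$.

On $X_a$, the function $F$ is a polynomial in $y$ with constant term $\ell$. All the hypotheses of Lemma~\ref{lem_removal} are thus satisfied. The resulting function $f$ has critical set $\Crit(g)\cap Z$, and
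$$f-g=(f-F)+(F-g)\in a^rA+I_Z^r=I_Z^r.\qedhere$$
\end{proof}

Both corollaries follow by letting $\Ga$ act on $\C^n$ by translations along a line.

\begin{proof}[Proof of Corollary~\ref{cor_isolated}]
By Tougeron's theorem (see \cite[Chapter~6]{AGV}), a holomorphic germ with an isolated critical point of Milnor number $\mu$ is determined, up to a change of coordinates, by its Taylor polynomial of degree $\mu+1$. Let $\mu_i$ be the Milnor number of $g_i$ and let $r=2+\max_i\mu_i$. Choose a polynomial $g$ such that $g-g_i$ vanishes to order at least $r$ at $p_i$ for every $i$, and apply Theorem~\ref{thm_interp} with $Z=\{p_1,\ldots,p_m\}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_sets}]
If $n=1$, then $Z$ is empty and we take $f=x_1$. Otherwise, apply Theorem~\ref{thm_interp} with $g=0$ and $r=2$.
\end{proof}

\begin{rmk}
Theorem~\ref{thm_interp} also controls the scheme structure of a non-isolated critical locus. Let $J(g)\subseteq A$ be the ideal of the zero scheme of $dg$. Suppose that $Z$ is a union of connected components of $\Crit(g)$, of codimension at least $2$. For large $r$, we have $I_Z^{r-1}\subseteq I_Z\cdot J(g)$ in a neighborhood of $Z$. The coefficients of $df-dg$ lie in $I_Z^{r-1}$, so Nakayama's lemma gives $J(f)=J(g)$ near $Z$. The entire critical scheme of $f$ is therefore the part of the critical scheme of $g$ that is supported on $Z$.
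\end{rmk}

\begin{rmk}
If $X$, the action, $Z$, and $g$ are defined over a subfield $k\subseteq\C$, then $f$ can be chosen over $k$. Indeed, we may choose $s$, $\ell$, $a$, $G$, and $W$ over $k$, and the $k$-points of $W$ are dense. The finite set $\Sigma$ in Lemma~\ref{lem_removal} is then defined over $k$, hence so is $\delta$. For instance, a real polynomial can be given any prescribed isolated real singularity and no other critical point, real or complex.
\end{rmk}

\section{Actions of the multiplicative group}\label{sec_mult}

We now suppose that $\Gm$ acts nontrivially on $X$, and we write $A=\bigoplus_{j\in\Z}A^{j}$ for the weight decomposition. We put $A^{+}=\bigoplus_{j>0}A^j$.

We will use a few elementary properties of such actions. The fixed locus $T$ is smooth, though possibly empty or disconnected. Functions of nonzero weight vanish on $T$, so the restriction map $A^0\to\cO(T)$ is surjective. The module of derivations of $A$ is graded, a derivation of weight $k$ being one that maps each $A^j$ to $A^{j+k}$. Finally, the cotangent space at a point $p\in T$ is spanned by the differentials of homogeneous functions. If $A^+\neq 0$, then
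\begin{equation}\label{eq_positive}
\text{for every $p\in T$, there is a homogeneous $u\in A^+$ with $du(p)\neq 0$.}
\end{equation}
To see this, take a nonzero function of positive weight. Its initial form at $p$ is a nonzero element of positive weight in the symmetric algebra of $T_p^*X$. Hence some positive weight occurs in $T_p^*X$.

The main case is the one in which weights of both signs occur. Lemma~\ref{lem_removal} only allows us to use functions in $A^0\oplus A^+$, and these need not generate the differentials along
$$X^-=\{x\in X\mid u(x)=0\ \text{for all}\ u\in A^+\}.$$
We therefore begin by constructing, by hand, a function that is noncritical along this set. For $x\in X^-$ and $u\in A$, the function $t\mapsto u(t\cdot x)$ is a polynomial in $t^{-1}$. Hence the limit
$$\rho(x)=\lim_{t\to\infty}t\cdot x$$
exists and lies in $T$, and $u(x)=u\big(\rho(x)\big)$ for all $u\in A^0$. This is the retraction that underlies the Bia{\l}ynicki-Birula decomposition \cite{BB}.

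\begin{lem}\label{lem_attractor}
Suppose that $A^+\neq 0$ and that some nonconstant $b\in A^0$ vanishes on $T$. Then there are a nonconstant $\ell\in A^0$ and an element $v\in A^+$ such that $\ell+v$ has no critical points on $X^-$.
\end{lem}

\begin{proof}
Applying Remark~\ref{rmk_generate} and Lemma~\ref{lem_bertini} on each component of $T$, we find $\overline{\ell}\in\cO(T)$ with finitely many critical points $p_1,\ldots,p_m$ on $T$. These include the isolated points of $T$. Let $I\subseteq A^0$ be the kernel of the restriction to $T$, and let $\fm_i\subseteq A^0$ be the ideal of invariants vanishing at $p_i$. Since $A^0/I=\cO(T)$, the $\fm_i$ are distinct maximal ideals containing $I$. Choose $e_1,\ldots,e_m\in A^0$ such that
$$e_i-1\in\fm_i^2\quad\text{and}\quad e_i\in\fm_j^2\ \text{ for }j\neq i.$$

Let $\ell'\in A^0$ be any lift of $\overline{\ell}$. Since $p_i$ is a critical point of $\overline{\ell}$, there is $b_i\in I$ with $\ell'-\overline{\ell}(p_i)-b_i\in\fm_i^2$. Then $\ell=\ell'-\sum_ie_ib_i$ is a lift of $\overline{\ell}$ that satisfies
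\begin{equation}\label{eq_ell}
\ell-\ell(p_i)\in\fm_i^2\quad\text{for all }i.
\end{equation}
If $\ell$ is constant, we replace it by $\ell+b^2$. Since $b\in I$, this is again a lift of $\overline{\ell}$ satisfying (\ref{eq_ell}).

By (\ref{eq_positive}), we can choose a homogeneous $u_i\in A^+$ with $du_i(p_i)\neq 0$. We put $v=\sum_ie_iu_i\in A^+$. Let $x\in X^-$ and $p=\rho(x)$.

Suppose first that $p=p_i$ for some $i$. All elements of $\fm_i$ then vanish at $x$. By (\ref{eq_ell}) and the choice of the $e_j$, we get
$$d(\ell+v)(x)=du_i(x).$$
As $u_i$ is homogeneous, $\Crit(u_i)$ is closed and invariant. It does not contain the point $p_i$, which lies in the closure of the orbit of $x$. Hence it does not contain $x$.

Suppose now that $p$ is not one of the $p_i$. Then $d\ell(p)\neq 0$, so there is a derivation $\xi$ of $A$ with $(\xi\ell)(p)\neq 0$. The component of $\xi$ of weight $k$ maps $\ell$ into $A^k$, and elements of $A^k$ vanish at $p$ if $k\neq 0$. We may therefore take $\xi$ of weight $0$. In this case $\xi\ell\in A^0$ and $\xi v\in A^+$, so that
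$$\big(\xi(\ell+v)\big)(x)=(\xi\ell)(x)=(\xi\ell)(p)\neq 0.$$
In both cases, $x$ is not a critical point of $\ell+v$.
\end{proof}

\begin{prop}\label{prop_hyperbolic}
If both positive and negative weights occur in $A$, then some $f\in A$ has no critical points.
\end{prop}

\begin{proof}
Choose nonzero homogeneous functions $h_+$ and $h_-$, of weights $\alpha>0$ and $-\beta<0$. The function $b=h_+^{\beta}h_-^{\alpha}$ is a nonzero invariant that vanishes on $T$. If $b$ is constant, then $h_+$ vanishes nowhere. Its derivative along the vector field generating the action is $\alpha h_+$, so we can take $f=h_+$. We may thus assume that $b$ is nonconstant, and we choose $\ell$ and $v$ as in Lemma~\ref{lem_attractor}.

The set $\Crit(\ell)$ is a proper closed invariant subset of $X$, so some nonzero homogeneous function vanishes on it. Multiplying a positive power of this function by a suitable power of $h_+$ or $h_-$, we obtain a nonzero $a\in A^0$ such that $\ell$ has no critical points on $X_a$.

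Let $u_1,\ldots,u_N$ be homogeneous generators of $A$, and let $h_1,\ldots,h_k\in A^+$ be homogeneous functions whose common zero set is $X^-$. For $e\geq 2$ large enough, all the functions $h_i^e$ and $h_i^eu_j$ have positive weight. Their span $W$ is then contained in $A^+$, and it generates the differentials on $X\smallsetminus X^-$ by Remark~\ref{rmk_generate}. Since $e\geq 2$, every element of $W$ has zero differential at the points of $X^-$.

Let $F=\ell+v+w$, with $w\in W$ general. By the choice of $\ell$ and $v$, it has no critical points on $X^-$. Lemma~\ref{lem_bertini} then shows that $\Crit(F)$ is finite and disjoint from $\{a=0\}$. Moreover, only nonnegative weights occur in $F$, and its component of weight $0$ is $\ell$. We can thus apply Lemma~\ref{lem_removal} to the restriction of the action to $X_a$, with $r=2$. It gives $f\in A$ with
$$\Crit(f)=\Crit(F)\cap\{a=0\}=\emptyset.\qedhere$$
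\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
A connected linear algebraic group over $\C$ is generated by subgroups isomorphic to $\Ga$ or $\Gm$. Hence one of these two groups acts nontrivially on $X$.

Suppose that $\Ga$ does. If $n\geq 2$, we apply Theorem~\ref{thm_interp} with $Z=\emptyset$. If $n=1$, then in the notation of Section~\ref{sec_additive} we have $R=\C$ and $A=\C[s]$, and we take $f=s$.

Suppose now that $\Gm$ does. If weights of both signs occur, we are done by Proposition~\ref{prop_hyperbolic}. Otherwise, after inverting the action if necessary, we have $A=A^0\oplus A^+$ with $A^+\neq 0$. Every orbit then has a limit as $t\to 0$, so there is a fixed point $p$. By (\ref{eq_positive}), there is $u$ of weight $k>0$ with $du(p)\neq 0$. Choose a derivation $\xi$ with $(\xi u)(p)\neq 0$. Since functions of nonzero weight vanish at $p$, the component of $\xi$ of weight $-k$ is nonzero. This component is locally nilpotent, because $A$ has no negative weights. Therefore $\Ga$ also acts nontrivially on $X$, and the previous case applies.
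\end{proof}

\section{Two examples}\label{sec_examples}

The examples in this section show that Theorem~\ref{thm_main} is sharp in two respects. Both rest on a classical obstruction: a vector bundle with a nowhere vanishing regular section has trivial top Chern class in the Chow group (see \cite{Mur} for its role on affine varieties).

To show that this class is nonzero, we use Mumford's theorem on zero-cycles \cite{Mum}, in the following general form (see \cite{BS} and \cite[Chapter~10]{Voi}). Let $Y$ be a smooth, complex projective variety of dimension $n\geq 1$, and let $\Gamma$ be an $n$-dimensional cycle on $Y\times Y$. If $\Gamma_*[p]=0$ in $\CH_0(Y)$ for every $p\in Y$, then $\Gamma^*$ is zero on $H^0(Y,\Omega_Y^n)$.

\begin{eg}\label{eg1}
For every $n\geq 1$, we construct a smooth affine variety $B$ of dimension $n$ on which every regular $1$-form has a zero. In particular, every regular function on $B$ has a critical point.

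Let $C$ be a smooth projective curve of genus $\gamma\geq 2$, with canonical divisor $K$, and let $Y=C^n$. Let $\Gamma$ be the exterior product of $n$ copies of the correspondence
$$C\times K-(2\gamma-2)\Delta_C,$$
where $\Delta_C$ is the diagonal. Since $C\times K$ acts as zero on $H^0(C,\Omega_C^1)$, the correspondence $\Gamma$ acts on $H^0(Y,\Omega_Y^n)\neq 0$ as multiplication by $(2-2\gamma)^n$. By Mumford's theorem, there is a point $p=(p_1,\ldots,p_n)$ such that
$$\zeta:=\Gamma_*[p]=\big(K-(2\gamma-2)p_1\big)\times\cdots\times\big(K-(2\gamma-2)p_n\big)$$
is nonzero in $\CH_0(Y)$. We take
$$B=(C\smallsetminus\{p_1\})\times\cdots\times(C\smallsetminus\{p_n\}).$$

Let $\epsilon_i\colon Y\to Y$ be the map that replaces the $i$-th coordinate by $p_i$. These maps commute, and we consider the operator $\Pi=\prod_{i=1}^n(1-\epsilon_{i*})$ on $\CH_0(Y)$. It kills the class of every point of $Y\smallsetminus B$, and it maps $c_n(\Omega_Y^1)=K\times\cdots\times K$ to $\zeta$. It follows that $c_n(\Omega_Y^1)$ is not represented by a cycle supported on $Y\smallsetminus B$. By the localization sequence, $c_n(\Omega_B^1)\neq 0$ in $\CH_0(B)$, so $\Omega^1_B$ has no nowhere vanishing section.
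\end{eg}

\begin{eg}\label{eg2}
With $B$ as above, let $X=B\times\A^1$. This variety has dimension $n+1$, and both $\Ga$ and $\Gm$ act nontrivially on it. By the homotopy invariance of Chow groups, the class $c_n(\Omega_X^1)$, which is the pullback of $c_n(\Omega_B^1)$, is nonzero. If $df_1\wedge df_2$ vanished nowhere for some $f_1,f_2\in\cO(X)$, then $\Omega_X^1$ would have a trivial subbundle of rank $2$, with quotient of rank $n-1$. This would force $c_n(\Omega_X^1)=0$. Hence there is no smooth morphism from $X$ to $\A^2$.
\end{eg}

\end{document}
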